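# MINIMAX RATES FOR VAST VOLATILITY MATRICES UNDER MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Wang and Zou (2010) estimated the integrated volatility matrix of $p$ assets from about $n$ noisy and nonsynchronized prices per asset, assuming only finitely many moments of volatility and drift. They asked for the optimal rates in that model. Later work reached optimal rates by assuming that volatility and drift are bounded. This paper keeps the moment conditions and determines, up to logarithmic factors, the minimax rate in spectral norm for matrices with decaying entries, and in $\ell_\infty$-norm for sparse matrices in high dimension. With $\beta$ moments of volatility, consistent estimation of a decaying matrix is possible essentially up to $p=n^{\min(\beta-1,\,2\beta/3)}$ and impossible beyond it. The estimator restarts a local average of the prices whenever they move sharply, and it needs only a finite variance of the noise.

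**1. Introduction.** The integrated volatility of one asset can be estimated from $n$ noisy prices with error of order $n^{-1/4}$, and this order is optimal [Gloter and Jacod (2001), Zhang (2006), Jacod et al. (2009), Reiß (2011)]. When the number $p$ of assets also grows, the volatility matrix must have some structure, and the tails of the volatility processes begin to matter.

Wang and Zou (2010) assumed $\beta\ge2$ moments of volatility and $2\beta$ moments of drift and noise. For sparse matrices, described by an index $\delta$ and a size $\pi(p)$, they obtained essentially the rate $\pi(p)[n^{-1/6}p^{2/\beta}]^{1-\delta}$ by thresholding. They also treated decaying matrices by banding, and their Remark 5 poses the problem of finding the optimal rates. Tao, Wang and Chen (2013) and Kim, Wang and Zou (2016) improved $n^{-1/6}$ to $n^{-1/4}$, with a polynomial factor in $p$ of the same type. Tao, Wang and Zhou (2013) found the minimax rate $\pi(p)[n^{-1/4}\sqrt{\log p}]^{1-\delta}$ for bounded volatility and drift, synchronized data and sub-Gaussian noise. Fan and Kim (2018) and Shin, Kim and Fan (2023) allowed heavy-tailed noise, again with bounded volatility.

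Boundedness cannot be obtained by localization when $p$ grows, as a simple example shows. Choose one of the $p$ assets at random, and let it accumulate one unit of variance on a randomly placed interval of length $T=p^{-1/(\beta-1)}$. The $\beta$th moment of each volatility stays bounded. Only $nT$ observations fall in the interval, so an error of order $(nT)^{-1/4}$ is to be expected. We show that such bursts are one of two obstacles that determine the rate. The other is a drift that imitates volatility. They contribute the factors $p^{1/(4(\beta-1))}$ and $p^{3/(8\beta)}$, and we prove matching upper and lower bounds.

Our estimator integrates the data against a predictable approximation of the price. The approximation is a long moving average that is restarted after each sharp move. It draws on pre-averaging [Jacod et al. (2009)], the median of means [Nemirovsky and Yudin (1983)] and sampling at level crossings [Karandikar (1995), Fukasawa (2010)]. The regularization follows Bickel and Levina (2008a, 2008b), and the use of blocks for the spectral norm follows Cai, Zhang and Zhou (2010) and Cai and Yuan (2012).

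Section 2 gives the model and Section 3 the estimators. Section 4 states the results and, in Remark 5, what remains open. Sections 5–7 contain the proofs.

**2. The set-up.**

2.1. *Observed data.* The log price $X_i$ of asset $i$ is recorded at deterministic times $t_{i\ell}\in[0,1]$, which may differ between assets:

$$Y_i(t_{i\ell})=X_i(t_{i\ell})+\varepsilon_i(t_{i\ell}),\qquad i=1,\dots,p,\quad \ell=1,\dots,n_i.\tag{1}$$

The noise variables are independent and centered, and they are identically distributed for each $i$. They are independent of the $\sigma$-field $\mathcal F_1$ that carries the price process.

2.2. *Price model.* On a filtration $(\mathcal F_t)$ with a standard Brownian motion $\mathbf B$,

$$d\mathbf X(t)=\boldsymbol\mu_t\,dt+d\mathbf N(t),\qquad d\mathbf N(t)=\boldsymbol\sigma_t^T\,d\mathbf B_t,\tag{2}$$

where $\boldsymbol\mu$ and $\boldsymbol\sigma$ are predictable. The volatility is $\boldsymbol\gamma(t)=\boldsymbol\sigma_t^T\boldsymbol\sigma_t$, and the target is $\boldsymbol\Gamma=\int_0^1\boldsymbol\gamma(t)\,dt$. We write $\boldsymbol\Gamma^J$ for its principal submatrix on a set $J$ of assets, and $|\cdot|$ for the Euclidean norm.

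**3. Estimation methodology.**

3.1. *Restarted pre-averaging.* Fix integers $m$ and $H$. Put $h=1/m$ and $L=\log n$, and divide $(0,1]$ into *blocks* $I_k=((k-1)h,kh]$. Let $g=2\lceil L^2\rceil+1$ and $K=\lfloor n/(C_0gm)\rfloor$, with $C_0$ as in condition A2 below. Divide each block into $gK$ equal cells, and keep the last observation of each asset in each cell. For $u=1,\dots,g$, average the $K$ retained observations of asset $i$ in the cells $u,u+g,u+2g,\dots$ of $I_k$. Let $Z_{ik}$ be the median of these $g$ averages.

For a set $J$ of at most $d$ assets, let $\mathbf Z_k=(Z_{ik})_{i\in J}$ and $\vartheta=L\sqrt{d/K}$. Index $1$ is a *restart*, and $T_k$ denotes the last restart in $\{1,\dots,k\}$. An index $2\le k<m$ is a restart if

$$|\mathbf Z_k-\mathbf Z_l|>\vartheta\quad\text{for some } l \text{ with } T_{k-1}\vee(k-2H)\le l<k.\tag{3}$$

Take the triangular weights $\kappa_u=\min(u+1,2H-1-u)/H^2$ for $0\le u\le 2H-2$, and $\kappa_u=0$ otherwise. The *tracker* of $J$ is

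$$\mathbf V_k=\sum_u\kappa_u\mathbf Z_{(k-u)\vee T_k},\qquad \mathbf V_0=\mathbf V_1.\tag{4}$$

With $\mathbf D_k=\mathbf V_k-\mathbf V_{k-1}$, form the matrix $\mathbf A+\mathbf A^T$, where

$$\mathbf A=\sum_{k=1}^{m-1}\Big(\mathbf Z_{k+1}-\frac{\mathbf V_k+\mathbf V_{k-1}}2\Big)\mathbf D_k^T.\tag{5}$$

We denote it by $\tilde{\boldsymbol\Gamma}^J$. The $p\times p$ estimator $\tilde{\boldsymbol\Gamma}$ is defined by the same formula, with the $i$th coordinate of $\mathbf V_k$ equal to the tracker of $\{i\}$ and $d=1$.

3.2. *Regularization.* We use the two structural conditions of Wang and Zou (2010). In both, $M$ is a random variable with $EM\le C_0$.

Decay condition: for some $\alpha>0$,
$$|\Gamma_{ij}|\le M/(1+|i-j|^{\alpha+1}),\qquad 1\le i,j\le p.\tag{6}$$

Sparsity condition: for some $0\le\delta<1$ and $\pi(p)\ge1$, with $0^0=0$,
$$\sum_{j}|\Gamma_{ij}|^\delta\le M\pi(p),\qquad 1\le i\le p.\tag{7}$$

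Under (7) we use $\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]=(\tilde\Gamma_{ij}1(|\tilde\Gamma_{ij}|\ge\varpi))$. Under (6) we divide the assets into consecutive batches $J_1,J_2,\dots$ of size $b$, the last possibly smaller. The estimator $\hat{\boldsymbol\Gamma}_b$ takes its $(u,u)$, $(u,u+1)$ and $(u+1,u)$ blocks from $\tilde{\boldsymbol\Gamma}^{J_u\cup J_{u+1}}$, computed with $d=2b$. Its other blocks are zero. For the last batch, $J_{u+1}$ is empty.

**4. Asymptotic theory.** The spectral norm is $\|\cdot\|_2$, and $\|\cdot\|_\infty$ is the largest absolute row sum. For symmetric matrices, $\|\cdot\|_2\le\|\cdot\|_\infty$. The following conditions are weaker than those with the same names in Wang and Zou (2010).

A1: For some $\beta\ge2$ and every $i$,
$$\int_0^1E\big[\gamma_{ii}(t)^\beta+|\mu_i(t)|^{2\beta}\big]dt\le C_0,\qquad E\,\varepsilon_i(t_{i\ell})^2\le C_0.$$

A2: Every interval $(t,t+C_0/n]\subset[0,1]$ contains an observation time of each asset.

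The rates involve a number $G\in[1,p^{1/\beta}]$ that measures the size of the diagonal of $\boldsymbol\Gamma$. Put $\bar n=nG$, $\bar p=pG^{-\beta}$ and

$$\rho_1=\bar p^{\,1/(4(\beta-1))}\bar n^{-1/4},\qquad \rho_2=\bar p^{\,3/(8\beta)}\bar n^{-1/4},\qquad e_{n,p}=G(\rho_1\vee\rho_2).\tag{8}$$

Then $e_{n,p}$ increases with $G$, and it equals $n^{-1/4}p^{3/(4\beta)}$ at $G=p^{1/\beta}$. Define also

$$\lambda_s=\rho_1s^{-1/(4\beta)}\vee\rho_2s^{-3/(8\beta)},\qquad \lambda_b^*=\rho_1\vee\rho_2b^{-3/(8\beta)}.\tag{9}$$

An estimator is *tuned to* $\lambda$ if

$$m=\lceil\bar n\lambda^2\rceil,\qquad H=\lceil\Lambda^{1/3}\rceil,\qquad\text{where }\Lambda=\bar n\lambda^4.\tag{10}$$

In Theorems 1–3 we assume (1), (2), A1, A2, and $e_{n,p}\le n^{-\tau}$ for some fixed $\tau>0$. We write $\tilde O_P(x)$ for $O_P(xL^c)$ with an absolute constant $c$. The bounds are uniform over the models considered.

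THEOREM 1. (1) *Let $s\le\bar p^{1/3}$ be a positive integer with $s\lambda_s^2\le1$, and suppose that $\max_{|J|=s}\|\boldsymbol\Gamma^J\|_2=O_P(G)$. If $\tilde{\boldsymbol\Gamma}$ is tuned to $\lambda_s$, then*
$$\max_i\max_{|J|=s}\sum_{j\in J}|\tilde\Gamma_{ij}-\Gamma_{ij}|=\tilde O_P(Gs\lambda_s).$$
*In particular, if $\max_i\Gamma_{ii}=O_P(G)$, then tuning to $\lambda_1$ gives $\max_{i,j}|\tilde\Gamma_{ij}-\Gamma_{ij}|=\tilde O_P(e_{n,p})$.*

(2) *Let $G=1$ and $\|\boldsymbol\Gamma\|_2=O_P(1)$, and let $b\le p$ satisfy $b\lambda_b^{*2}\le1$. Fix at most $p$ sets $J$, each of size at most $d=2b$. With tuning to $\lambda_b^*$,*
$$\max_J\|\tilde{\boldsymbol\Gamma}^J-\boldsymbol\Gamma^J\|_2=\tilde O_P(\sqrt b\,\lambda_b^*).$$

REMARK 1. For $s=1$ the proof uses the moment conditions only through $\max_i\int(\gamma_{ii}^\beta+|\mu_i|^{2\beta})\,dt=O_P(p)$. If this maximum is $O_P(1)$ and $p$ is polynomial in $n$, the same proof with $G=\bar p=1$ gives entrywise error $\tilde O_P(n^{-1/4})$, for any noise with finite variance. For noise with $2a$ moments, $1<a<2$, Shin, Kim and Fan (2023) obtain the slower order $n^{-(a-1)/(2a)}$. Their model also allows jumps and noise correlated across assets, and their lower bound concerns a restricted class of estimators.

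THEOREM 2. *Assume the sparsity condition (7). Let $G=\pi(p)^{1/\delta}\wedge p^{1/\beta}$, with $G=p^{1/\beta}$ if $\delta=0$. For tuning $\lambda$, take $\varpi=G\lambda L^{c+1}$, where $c$ is the exponent of the logarithm in Theorem 1.*

(1) *With $\lambda=\lambda_1$,*
$$\|\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_2\le\|\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_\infty=\tilde O_P\big(\pi(p)\,e_{n,p}^{1-\delta}\big).$$

(2) *Suppose that $\delta>0$ and $\bar p\ge\bar n^{3\delta/4}$. Let $s_*$ solve $\lambda_{s_*}=s_*^{-1/\delta}$, and take $s=\lfloor s_*\rfloor$ and $\lambda=\lambda_s$. Then both norms are $\tilde O_P(r_{\rm sp})$, where*
$$r_{\rm sp}=G\max\Big\{\rho_1^{\frac{1-\delta}{1-\delta/(4\beta)}},\ \rho_2^{\frac{1-\delta}{1-3\delta/(8\beta)}}\Big\}.\tag{11}$$

THEOREM 3. *Assume the decay condition (6), and let $G=1$. Let $b_*$ solve $\sqrt{b_*}\,\lambda^*_{b_*}=b_*^{-\alpha}$, take $b=\lfloor b_*\rfloor\wedge p$, and tune to $\lambda_b^*$. Then $\|\hat{\boldsymbol\Gamma}_b-\boldsymbol\Gamma\|_2=\tilde O_P(r_{\rm de})$, where*
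$$r_{\rm de}=\min\Big\{\rho_1^{\frac{2\alpha}{2\alpha+1}}\vee\rho_2^{\frac{\alpha}{\alpha+1/2-3/(8\beta)}},\ \sqrt p\,\rho_1\Big\}.\tag{12}$$

For the lower bounds we take $t_{i\ell}=\ell/n$ and standard normal noise. The moment bounds in A1 are imposed at every $t$, and $M$ is constant. These models satisfy the original conditions of Wang and Zou (2010).

THEOREM 4. *Let $C_0$ be large enough in terms of $\alpha$, $\beta$ and $\delta$. Let $p\ge2$ and $e_{n,p}\le1$, with $G$ as in Theorem 2 for (1) and (2), and $G=1$ for (3). There is $c_*>0$, free of $n$ and $p$, such that the following holds. For every estimator $\check{\boldsymbol\Gamma}$, each inequality below has probability at least $1/8$ under some model in the indicated class.*

(1) *Under (7): $\|\check{\boldsymbol\Gamma}-\boldsymbol\Gamma\|_2\ge\max_{i,j}|\check\Gamma_{ij}-\Gamma_{ij}|\ge c_*e_{n,p}$.*

(2) *Under (7), if $\delta>0$ and $\bar p\ge\bar n^{3\delta/4}$: $\|\check{\boldsymbol\Gamma}-\boldsymbol\Gamma\|_\infty\ge c_*r_{\rm sp}$.*

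(3) *Under (6): $\|\check{\boldsymbol\Gamma}-\boldsymbol\Gamma\|_2\ge c_*r_{\rm de}$.*

REMARK 2. For every $\delta$ and $\pi(p)$, Theorem 2(1) replaces the factor $p^{2/\beta}$ of the earlier bounds by at most $p^{3/(4\beta)}$. For $\delta=0$ and polylogarithmic $\pi(p)$, it is optimal in both norms up to logarithms.

For the decay class, and for $\delta>0$ with $\pi(p)=1$,
$$e_{n,p}=(p^{1/\beta_*}/n)^{1/4},\qquad\beta_*=\min(\beta-1,\,2\beta/3).$$
Estimation is therefore consistent whenever $p\le n^{\beta_*-\tau}$. If $p\ge n^{\beta_*}$, no estimator is uniformly consistent, as Theorem 4 applied to $\lfloor n^{\beta_*}\rfloor$ of the assets shows. By comparison, a bound in terms of $n^{-1/4}p^{2/\beta}$ requires $p\ll n^{\beta/8}$. For $\beta=2$ the admissible dimension rises from $n^{1/4}$ to almost $n$.

REMARK 3. Theorems 3 and 4(3) answer, up to logarithms, the question in Remark 5 of Wang and Zou (2010). For $\beta\le3$ we have $\rho_1\ge\rho_2$. Then (12) is the rate of Cai, Zhang and Zhou (2010), apart from its logarithmic term, for an effective sample size $(n/p^{1/(\beta-1)})^{1/2}$. For $\beta>3$ the drift can determine the rate, although it is negligible when $p$ is fixed.

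REMARK 4. Under (6) the $\ell_\infty$ rate is $r_{\rm sp}$ with $G=1$ and $\delta=1/(\alpha+1)$, provided $p\ge n^{3\delta/4}$. Indeed, by Theorem 1(1), ordinary banding of $\tilde{\boldsymbol\Gamma}$ at the width $s$ of Theorem 2(2) has error $\tilde O_P(s\lambda_s+s^{-\alpha})$. The matrices used to prove Theorem 4(2) then satisfy (6).

REMARK 5. The exact logarithmic factors are not determined here. For sparse matrices with $\delta>0$, our bounds do not match in spectral norm, nor in $\ell_\infty$-norm when $\bar p<\bar n^{3\delta/4}$. For $\delta=0$ the dependence on $\pi(p)$ is not shown to be sharp. The tuning uses the parameters of the class, and we do not consider faster rates for noiseless data.

**5. Proofs of Theorems 2 and 3.** This section takes Theorem 1 as given. Constants $C$ are free of $n$ and $p$.

LEMMA 1. *Assume (7), and let $s\ge0$. Suppose that in every row the $s$ largest errors $|\tilde\Gamma_{ij}-\Gamma_{ij}|$ sum to at most $s\varpi/2$, and that all other errors are at most $\varpi/2$. Then*
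$$\|\mathcal T_\varpi[\tilde{\boldsymbol\Gamma}]-\boldsymbol\Gamma\|_\infty\le2s\varpi+3M\pi(p)\varpi^{1-\delta}.$$

PROOF. Thresholding moves an entry by at most $\varpi$, so the $s$ largest errors contribute at most $2s\varpi$. Consider any other entry. If $|\Gamma_{ij}|<\varpi/2$, it is set to zero. Otherwise its error after thresholding is at most $3\varpi/2$. In both cases the error is at most $3(|\Gamma_{ij}|\wedge\varpi)\le3|\Gamma_{ij}|^\delta\varpi^{1-\delta}$. Sum over $j$. □

PROOF OF THEOREM 2. Since $E\sum_i\Gamma_{ii}^\beta\le C_0p$ and $\Gamma_{ii}^\delta\le M\pi(p)$, we have $\max_i\Gamma_{ii}=O_P(G)$. Part (1) follows from the entrywise bound in Theorem 1 and Lemma 1 with $s=0$.

In part (2), $\bar p>1$ forces $G^\delta=\pi(p)$. Hence $\|\boldsymbol\Gamma\|_2\le\|\boldsymbol\Gamma\|_\infty\le(M\pi(p))^{1/\delta}=O_P(G)$. The function $x^{1/\delta}\lambda_x$ is increasing and is at most $1$ at $x=1$. At $x=\bar p^{1/3}$ it is at least $\bar p^{1/(3\delta)}\bar n^{-1/4}\ge1$. Thus $1\le s\le\bar p^{1/3}$ and $\lambda_s\le s^{-1/\delta}$, and Theorem 1(1) applies.

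With probability tending to one, the $s$ largest errors in each row sum to at most $s\varpi/2$, and then the others are at most $\varpi/2$. Lemma 1 gives the bound
$$\tilde O_P\big(Gs\lambda_s+G\lambda_s^{1-\delta}\big)=\tilde O_P\big(Gs_*^{1-1/\delta}\big).$$
Solving for $s_*$ shows that $Gs_*^{1-1/\delta}=r_{\rm sp}$. □

PROOF OF THEOREM 3. Condition (6) gives $\|\boldsymbol\Gamma\|_2\le CM$, and $b\lambda_b^{*2}\le b^{-2\alpha}\le1$. So Theorem 1(2) applies. A block tridiagonal matrix has spectral norm at most three times that of its largest block. The omitted entries have $|i-j|>b$, so they contribute at most $CMb^{-\alpha}$, and nothing if $b=p$.

If $b_*\le p$, the total is $\tilde O_P(b_*^{-\alpha})$. Otherwise it is $\tilde O_P(\sqrt p\,\lambda_p^*)=\tilde O_P(\sqrt p\,\rho_1)$. Since $\sqrt x\,\lambda_x^*$ is increasing, the applicable rate is the smaller of the two, which is (12). □

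**6. Proof of Theorem 1.**

6.1. *Normalization.* Divide all prices by $\sqrt G$. The noise variance is now at most $C_0/G$, and
$$v_i=\int_0^1(\gamma_{ii}^\beta+|\mu_i|^{2\beta})\,dt\quad\text{satisfies}\quad E\sum_iv_i\le C_0\bar p.$$
Let $\lambda$ be the tuning value, $h_1=Hh$ and $r=(GK)^{-1/2}$. We have $\Lambda\ge1$, $G\lambda\le n^{-\tau}$, $p\le n^\beta$ and

$$h\asymp\lambda^2/\Lambda,\qquad h_1\asymp\lambda^2/\Lambda^{2/3},\qquad K^{-1}\asymp G\lambda^2L^2,\qquad r\asymp\lambda L,\qquad\vartheta=\sqrt d\,rL.\tag{13}$$

Let $\Omega_0$ be the event that $\sum_iv_i\le C_1\bar p$ and that the spectral norms in the hypothesis are at most $C_1$. Its probability is close to one for large $C_1$. Constants may now depend on $C_1$.

We write $x\lessapprox y$ if, for every $A>0$ and large $n$, the inequality $x\le CL^cy+n^{-A}$ holds on $\Omega_0$ outside an event of probability at most $n^{-A}$. Here $C$ may depend on $A$, but $c$ is absolute. Polynomially many such relations hold simultaneously. Other inequalities below are also understood on $\Omega_0$, outside such events.

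Fix a set $J$. It is a singleton with $d=1$ in part (1), and one of the given sets in part (2). Until Section 6.6, all vectors are restricted to $J$. For an interval $S$ put
$$a(S)=\int_S\operatorname{tr}\boldsymbol\gamma\,dt,\qquad a_k=a(I_k),\qquad f(S)=\int_S|\boldsymbol\mu|\,dt.$$
In both parts,

$$\|\boldsymbol\Gamma^J\|_2+d\lambda^2+\max_ka_k+h_1\|\boldsymbol\mu\|_{L^2}^2\le C,\qquad f(S)\le C\sqrt d\,\lambda\ \text{ if }|S|\le4h_1.\tag{14}$$

To verify this in part (1), note that (9) and (13) give

$$h\,\bar p^{1/(\beta-1)}\le Cs^{1/\beta}\lambda^2,\qquad h_1\bar p^{1/\beta}\le Cs^{1/\beta}\lambda^2\le C.\tag{15}$$

Also $a_k\le\Gamma_{ii}$. By Hölder's inequality and $sh_1\le Cs\lambda^2\le C$,
$$f(S)\le Ch_1^{1-1/(2\beta)}\bar p^{1/(2\beta)}\le C\lambda(sh_1^{\beta-1})^{1/(2\beta)}\le C\lambda.$$

In part (2), Hölder's inequality, (9) and (13) give

$$\sum_ka_k^\beta\le C(hd)^{\beta-1}p\le C(d\lambda^2)^{\beta-1},\qquad h_1\|\boldsymbol\mu\|_{L^2}^2\le Ch_1d(p/d)^{1/\beta}\le Cd\lambda^2.\tag{16}$$

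These bounds and the Cauchy–Schwarz inequality imply (14).

6.2. *Martingale bounds.* We use the following known inequality. Part (i) is Theorem 2 of Bacry, Gaïffas and Muzy (2018), after localization. Part (ii) is Theorem 2.3 of Tropp (2011), applied to the self-adjoint dilation with Hoeffding's lemma.

LEMMA 2. *Let $\mathbf A_l$ be predictable $d_1\times d_2$ matrices. Consider either* (i) *$\mathbf Q=\sum_l\int\mathbf A_l\,dB_l$, or* (ii) *$\mathbf Q=\sum_l\xi_l\mathbf A_l$ with martingale differences $|\xi_l|\le1$. Let $w$ be the larger spectral norm of the two variations $\sum_l\mathbf A_l\mathbf A_l^T$ and $\sum_l\mathbf A_l^T\mathbf A_l$, integrated over time in case* (i). *Then*
$$P(\|\mathbf Q\|_2\ge y,\ w\le w_0)\le(d_1+d_2)e^{-y^2/(2w_0)}.$$

By stopping, the same bound holds for the running maximum. Take a union bound over dyadic values of $w_0$. If the dimensions and $w'$ are polynomially bounded on $\Omega_0$, it follows that $w\lessapprox w'$ implies $\|\mathbf Q\|_2\lessapprox\sqrt{w'}$. For stochastic integrals we add all the noise variables to $\mathcal F_0$. For sums over the noise we condition on $\mathcal F_1$.

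Let $\omega(S)$ be the diameter of $\mathbf N(S)$, and let $\omega_{\mathbf x}(S)$ be the oscillation of $\mathbf x^T\mathbf N$ on $S$.

LEMMA 3. (a) *For all intervals $S$ that are unions of blocks, $\omega(S)^2\lessapprox a(S)\lessapprox\omega(S)^2$.*

(b) *Simultaneously for all unit vectors $\mathbf x$, and all families of at most $m$ intervals that cover no point more than five times,*
$$\sum_S\omega_{\mathbf x}(S)^2\lessapprox1+\max_Sa(S).$$

PROOF. The first bound in (a) is Lemma 2. If $S=(t_0,t_1]$, Itô's formula gives
$$a(S)=|\mathbf N(t_1)-\mathbf N(t_0)|^2-2\int_S(\mathbf N-\mathbf N(t_0))^Td\mathbf N.$$
The integral has variation at most $\omega(S)^2a(S)$. Hence $a(S)\lessapprox\omega(S)^2+\omega(S)\sqrt{a(S)}$, which gives the second bound.

For (b) we use Rademacher–Menshov chaining. Take $A'$ large. For each integer $j$ with $n^{-A'}\le2^j\le n^{A'}$, cut $[0,1]$ at the stopping times when $a([0,t])$ reaches multiples of $2^j$. Call the resulting intervals dyadic of level $j$. The matrix whose columns are the increments of $\mathbf N$ over these intervals is a stochastic integral with $w\le\|\boldsymbol\Gamma^J\|_2\vee2^j$. Its squared spectral norm is therefore $\lessapprox1+2^j$. Also, the oscillation of $\mathbf N$ on each interval of the lowest level is $\lessapprox n^{-A'/2}$.

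The given family splits into five families of disjoint intervals, so assume it is disjoint. In the closure of each $S$, choose a subinterval on which the increment of $\mathbf x^T\mathbf N$ has modulus $\omega_{\mathbf x}(S)$. This subinterval consists of two negligible remainders and of dyadic intervals, at most two of each level with $2^j\le\max_Sa(S)$. Apply the Cauchy–Schwarz inequality over the $O(L)$ levels and sum over $S$. No dyadic interval is used twice, so (b) follows. □

6.3. *Noise and nonsynchronization.* A bar with index $k$ denotes the time average over $I_k$.

LEMMA 4. *There is a deterministic vector $\boldsymbol\nu$ such that*
$$\mathbf Z_k=\bar{\mathbf X}_k+\boldsymbol\nu+\boldsymbol\xi_k+\boldsymbol\zeta_k.\tag{17}$$
*The $\xi_{ik}$ are independent, centered and bounded by $Cr$, and $\xi_{ik}$ depends only on the noise of asset $i$ in $I_k$. Moreover, $\sum_k\zeta_{ik}^2\le\lambda^2$ for each $i$. Simultaneously for all unit $\mathbf x$ and all weights $c_l\ge0$,*
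$$\sum_lc_l(\mathbf x^T\boldsymbol\xi_l)^2\lessapprox\lambda^2\Big(d\max_lc_l+\sum_lc_l\Big).\tag{18}$$

PROOF. Let $\xi_{ik}^\circ$ be the median of the $g$ noise averages. By Chebyshev's inequality, each average exceeds $r_0=2\sqrt{C_0}\,r$ in modulus with probability at most $1/4$. Hoeffding's inequality then gives $P(|\xi^\circ_{ik}|>r_0)\le e^{-g/8}$. Put
$$\nu_i=E[\xi_{ik}^\circ1(|\xi_{ik}^\circ|\le r_0)],\qquad\xi_{ik}=\xi_{ik}^\circ1(|\xi_{ik}^\circ|\le r_0)-\nu_i.$$
The number $\nu_i$ does not depend on $k$. Define $\boldsymbol\zeta_k$ by (17).

Each of the $g$ averages uses one time in each of $K$ equal parts of $I_k$. Its price component therefore differs from $\bar X_{ik}$ by $\int_{I_k}\chi\,dX_i$, for a deterministic function $\chi$ with $|\chi|\le1/K$. The median commutes with translations and is $1$-Lipschitz in the maximum norm. So Lemma 2 gives
$$|\zeta_{ik}|\lessapprox K^{-1}\Big\{\Big(\int_{I_k}\gamma_{ii}\,dt\Big)^{1/2}+\int_{I_k}|\mu_i|\,dt\Big\}.$$
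By (13) and (14), $\sum_k\zeta_{ik}^2\lessapprox K^{-2}\lessapprox n^{-2\tau}\lambda^2$.

A $d\times q$ matrix with independent centered entries bounded by $r$ has norm at most $Cr(\sqrt d+\sqrt q+y)$ with probability at least $1-2e^{-y^2}$ [Vershynin (2018), Theorem 4.4.5]. Take $y^2=CqL$ and a union bound over all sets of $q$ columns. This proves (18) for weights in $\{0,1\}$. The general case follows from $c_l=\int_0^\infty1(c_l>u)\,du$. □

6.4. *The tracker.* On $I_{k+1}$, let $\mathbf U(t)$ move linearly from $\mathbf V_{k-1}-\boldsymbol\nu$ to $\mathbf V_k-\boldsymbol\nu$. This defines a continuous adapted process on $[h,1]$. Put $\boldsymbol\Delta=\mathbf X-\mathbf U$.

Cut $\{1,\dots,m-1\}$ into *windows* $W$ of $H$ consecutive indices, the last possibly shorter. Cut again just before each restart to obtain *pieces* $\Pi$. For a window or piece with first index $k_0$ and last index $k_1$, define, with $T_0=1$,
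$$W^+=\{(k_0-2H)\vee1,\dots,k_1+1\},\qquad\Pi^+=\{(k_0-2H)\vee T_{k_0-1},\dots,k_1+1\}.$$
Let $S_W$ and $S_\Pi$ be the corresponding unions of blocks. They have length at most $4h_1$.

An index $l$ belongs to at most five of the sets $\Pi^+$. At most two such pieces have $k_0\le l$. Any other starts at the first restart after $l$, or at one of two window boundaries. Likewise, $l$ belongs to at most five of the sets $W^+$.

The *span* of a piece or window is the union of the blocks $I_{k+1}$ over its indices $k$. On the span of $\Pi$, the vector $\mathbf U+\boldsymbol\nu$ is a convex combination of the $\mathbf Z_l$ with $l\in\Pi^+$. Call $W$ *active* if $W^+$ contains a restart. If there are $Q$ restarts, there are at most $5Q$ active windows, and they contain at most $6Q$ pieces.

Let $\mathbf U^0$ be defined like $\mathbf U$, but with $T_k$ replaced by $1$ in (4). It equals $\mathbf U$ on the span of an inactive window. Write
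$$\mathbf U^0(t)+\boldsymbol\nu=\sum_lw_l(t)\mathbf Z_l,\qquad\boldsymbol\Xi(t)=\sum_lw_l(t)\boldsymbol\xi_l.$$
The weights $w_l(t)$ are deterministic and nonnegative. They sum to one, and $\int w_l\,dt\le2h_1$.

Let $\mathbf q$ be the drift vector of any fixed set of assets. Then $\sum_l|\int w_l\mathbf q\,dt|^2\le2h_1\|\mathbf q\|_{L^2}^2$, and Lemma 2(ii) gives

$$\Big\|\int\boldsymbol\Xi\,\mathbf q^Tdt\Big\|_2\lessapprox\sqrt d\,\lambda\sqrt{h_1}\,\|\mathbf q\|_{L^2}.\tag{19}$$

Finally put
$$a_\Pi^*=\max_{l\in\Pi^+}a_l,\qquad z_{\mathbf x}(\Pi)=\omega_{\mathbf x}(S_\Pi)+f(S_\Pi)+\max_{l\in\Pi^+}|\boldsymbol\zeta_l|.$$

LEMMA 5. *The following bounds hold, uniformly over unit vectors $\mathbf x$.*

(a) *On $I_{k+1}$ we have $|\boldsymbol\Delta|^2\lessapprox d\lambda^2+a_{k-1}+a_k+a_{k+1}$, where $a_0=0$. Also $a(S_\Pi)\lessapprox d\lambda^2+a_\Pi^*$ and $Q\lessapprox\lambda^{-2}$.*

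(b) *On the span of $\Pi$ we have $|\mathbf x^T\boldsymbol\Delta|\le z_{\mathbf x}(\Pi)+\max_{l\in\Pi^+}|\mathbf x^T\boldsymbol\xi_l|$. Also $\sum_\Pi z_{\mathbf x}(\Pi)^2\lessapprox1$.*

(c) *$\|\sum_k\mathbf D_k\mathbf D_k^T\|_2\lessapprox1$.*

(d) *$\|\int\boldsymbol\Delta\,\mathbf q^Tdt\|_2\lessapprox\sqrt{h_1}\,\|\mathbf q\|_{L^2}$, for $\mathbf q$ as in (19).*

PROOF. (a) By (14) and Lemma 4, for $l,l'$ in a common $W^+$ and large $n$,

$$|(\mathbf Z_l-\mathbf Z_{l'})-(\bar{\mathbf N}_l-\bar{\mathbf N}_{l'})|\le C\sqrt d\,r\le\vartheta/2.\tag{20}$$

Rule (3) ensures that $|\mathbf V_k-\mathbf Z_k|\le\vartheta$. On $I_{k+1}$ it follows that $|\boldsymbol\Delta|\le2\vartheta+\omega(I_{k-1}\cup I_k\cup I_{k+1})$, with $I_0$ empty. Lemma 3(a) gives the first claim.

The set $\Pi^+$ consists of three runs: the indices before $\Pi$, the piece itself, and one further index. By (3), the $\mathbf Z_l$ in each run have diameter at most $\vartheta$. From (20) and the continuity of $\mathbf N$,
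$$\omega(S_\Pi)\le6\vartheta+6\max_{l\in\Pi^+}\omega(I_l).$$
Lemma 3(a) gives the second claim.

If $\Pi$ begins at a restart other than $1$, then $\omega(S_\Pi)\ge\vartheta/2$ by (3) and (20). Hence $(Q-1)\vartheta^2\lessapprox\sum_\Pi a(S_\Pi)\le Cd$, which is the third claim.

(b) The first bound follows from (17) and convexity. By (a) and (14), $a(S_\Pi)\lessapprox1$, so Lemma 3(b) gives $\sum_\Pi\omega_{\mathbf x}(S_\Pi)^2\lessapprox1$. The squares of the other two terms of $z_{\mathbf x}$ sum to at most $Ch_1\|\boldsymbol\mu\|_{L^2}^2+5d\lambda^2\le C$.

(c) If $k$ is not a restart, then
$$\mathbf D_k=\sum_{u=0}^{2H-1}(\kappa_u-\kappa_{u-1})\mathbf Z_{(k-u)\vee T_k}.$$
The coefficients sum to zero and have modulus $H^{-2}$. If $k$ is a restart, $\mathbf D_k$ is a difference of two convex combinations of the $\mathbf Z_l$, $l\in\Pi^+$. A piece has at most $H$ indices and at most one restart. Therefore
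$$\sum_{k\in\Pi}(\mathbf x^T\mathbf D_k)^2\le Cz_{\mathbf x}(\Pi)^2+C\max_{l\in\Pi^+}(\mathbf x^T\boldsymbol\xi_l)^2.$$
Sum this over the pieces in active windows. Use (18), with $c_l\le5$ equal to the number of pieces whose maximum is attained at $l$. The total is $\lessapprox1+\lambda^2(d+Q)\lessapprox1$.

In inactive windows, the part of $\mathbf D_k$ not involving $\boldsymbol\xi$ is again controlled by $z_{\mathbf x}$. The rest is a column of $(\boldsymbol\xi_1,\dots,\boldsymbol\xi_m)\mathbf K$, where $K_{lk}=\kappa_{k-l}-\kappa_{k-l-1}$. We have $\|\mathbf K\|_2\le2$, and the squared Frobenius norm of $\mathbf K$ is at most $2m/H^3\le4\lambda^{-2}$. By Lemma 2(ii), the squared norm of the product is $\lessapprox\lambda^2(\lambda^{-2}+d)\le C$.

(d) On the span of a piece $\Pi\subset W$,
$$|\mathbf x^T(\boldsymbol\Delta+\boldsymbol\Xi)|\le z_{\mathbf x}(\Pi)+2\cdot1(W\text{ active})\max_{l\in W^+}|\mathbf x^T\boldsymbol\xi_l|.$$
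Spans have length at most $h_1$. So (b) and (18) yield
$$\int\{\mathbf x^T(\boldsymbol\Delta+\boldsymbol\Xi)\}^2dt\lessapprox h_1\{1+\lambda^2(d+Q)\}\lessapprox h_1.$$
The Cauchy–Schwarz inequality and (19) finish the proof. □

6.5. *The error decomposition and part* (2). By (17), the $k$th term of (5) equals
$$\int_{I_{k+1}}\boldsymbol\Delta\,d\mathbf U^T+(\boldsymbol\xi_{k+1}+\boldsymbol\zeta_{k+1})\mathbf D_k^T.$$
Apply Itô's formula to $\boldsymbol\Delta\boldsymbol\Delta^T$ on $[h,1]$. The error of the estimator is

$$\mathbf R+\mathbf R^T-\boldsymbol\Delta\boldsymbol\Delta^T\Big|_h^1-\int_0^h\boldsymbol\gamma\,dt,\tag{21}$$

where
$$\mathbf R=\int_h^1\boldsymbol\Delta\,d\mathbf N^T+\int_h^1\boldsymbol\Delta\,\boldsymbol\mu^Tdt+\sum_k\mathbf D_k(\boldsymbol\xi_{k+1}+\boldsymbol\zeta_{k+1})^T.$$
This identity also holds for $\tilde{\boldsymbol\Gamma}$, where each coordinate has its own tracker.

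In part (2), we show that every term in (21) has norm $\lessapprox\sqrt d\,\lambda$. By (16), $\max_ka_k\le C\sqrt d\,\lambda$. Together with Lemma 5(a), this bounds the two boundary terms. Lemma 5(d) and (16) bound the drift term.

The vector $\mathbf D_k$ does not depend on the noise after block $k$. So Lemmas 2(ii) and 5(c) bound the sum involving $\boldsymbol\xi$, whose variations are $\lessapprox d\lambda^2$. For the sum involving $\boldsymbol\zeta$, use Lemma 5(c) and $\sum_k|\boldsymbol\zeta_k|^2\le d\lambda^2$.

It remains to show that the two variations of the stochastic integral,
$$\int|\boldsymbol\Delta|^2\boldsymbol\gamma\,dt\qquad\text{and}\qquad\int\boldsymbol\Delta\boldsymbol\Delta^T\operatorname{tr}\boldsymbol\gamma\,dt,$$
have norm $\lessapprox d\lambda^2$. Call a piece heavy if $a_\Pi^*>d\lambda^2$, and light otherwise. By Lemma 5(a), (16) and $\beta\ge2$, the heavy pieces contribute to either variation
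$$\lessapprox\sum_ka_k^21(a_k>d\lambda^2)\le(d\lambda^2)^{2-\beta}\sum_ka_k^\beta\le Cd\lambda^2.$$

The light pieces contribute $\lessapprox d\lambda^2\|\boldsymbol\Gamma^J\|_2$ to the first variation. They have $a(S_\Pi)\lessapprox d\lambda^2$, and $\sum_\Pi a(S_\Pi)\le Cd$. By Lemma 5(b) and (18), their contribution to the second variation in direction $\mathbf x$ is at most
$$2\sum_{\Pi\text{ light}}a(S_\Pi)\Big\{z_{\mathbf x}(\Pi)^2+\max_{l\in\Pi^+}(\mathbf x^T\boldsymbol\xi_l)^2\Big\}\lessapprox d\lambda^2+\lambda^2(d^2\lambda^2+d)\lessapprox d\lambda^2.$$
Lemma 2 now proves part (2).

6.6. *Part* (1). We apply Lemma 5 to each asset separately, and write $a_{ik}=\int_{I_k}\gamma_{ii}\,dt$. Put $y_j=(sv_j/\bar p)^{1/(2\beta)}$. Jensen's inequality gives $\sum_{j\in J}y_j\le Cs$ whenever $|J|=s$.

The sequence $(a_{ik})_k$ has $\ell_1$-norm at most $C$ and $\ell_\beta$-norm at most $h^{1-1/\beta}v_i^{1/\beta}$. Since $\beta\ge2$, interpolation bounds its $\ell_{\beta/(\beta-1)}$-norm by $C(h^{1-1/\beta}\bar p^{1/\beta})^{1/(\beta-1)}$. For every shift $u$, Hölder's inequality and (15) give

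$$\sum_ka_{ik}a_{j,k+u}\le Ch\,\bar p^{1/(\beta-1)}(v_j/\bar p)^{1/\beta}\le C\lambda^2y_j^2.\tag{22}$$

By Lemma 5(a) and (22),
$$\int(\Delta_i^2\gamma_{jj}+\Delta_j^2\gamma_{ii})\,dt\lessapprox\lambda^2(1+y_j^2).$$
Thus the stochastic integrals in entry $(i,j)$ of (21) are $\lessapprox\lambda(1+y_j)$. The same two bounds, with $|\gamma_{ij}|^2\le\gamma_{ii}\gamma_{jj}$, control the boundary terms. The noise sums are $\lessapprox\lambda$, as in Section 6.5. Lemma 5(d) and (15) give $|\int\Delta_i\mu_j\,dt|\lessapprox\sqrt{h_1}\,v_j^{1/(2\beta)}\le C\lambda y_j$. Hence

$$\Big|\tilde\Gamma_{ij}-\Gamma_{ij}-\int_h^1\Delta_j\mu_i\,dt\Big|\lessapprox\lambda(1+y_j).\tag{23}$$

For $s=1$, another use of Lemma 5(d) completes the proof. For larger $s$, we must show that the drift of asset $i$ cannot correlate strongly with many $\Delta_j$ at once.

Put $f_W=\int_{S_W}|\mu_i|\,dt$. By (14), (15) and Hölder's inequality,

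$$\max_Wf_W\le C\lambda,\qquad\sum_Wf_W^2\le Cs^{1/\beta}\lambda^2\le C,\qquad\sum_Wf_W^{2\beta}\le Ch_1^{2\beta-1}\bar p.\tag{24}$$

Decompose
$$\Delta_j=\phi_j+\psi_j-\Xi_j+(U_j^0-U_j),\qquad\phi_j(t)=\sum_lw_l(t)\{N_j(t)-\bar N_{jl}\}.$$
The term $\psi_j$ collects the drift of asset $j$ and $\zeta_j$. On the span of $W$ it is at most $\int_{S_W}|\mu_j|\,dt+\max_{l\in W^+}|\zeta_{jl}|$ in modulus. By the Cauchy–Schwarz inequality, (15), (19) and (24),
$$\Big|\int(\psi_j-\Xi_j)\mu_i\,dt\Big|\lessapprox\lambda(1+y_j).$$

The difference $U_j^0-U_j$ vanishes except on the spans of the windows that are active for asset $j$. There, by (20), its square is $\lessapprox\lambda^2+\int_{S_W}\gamma_{jj}\,dt$. These bounds sum to $\lessapprox Q\lambda^2+1\lessapprox1$. Also $Qh_1\lessapprox\Lambda^{-2/3}\le(s/\bar p)^{1/\beta}$. Hence (24), (15) and Hölder's inequality give
$$\Big|\int(U_j^0-U_j)\mu_i\,dt\Big|^2\lessapprox\sum_{W\text{ active}}f_W^2\le Ch_1\bar p^{1/\beta}(Qh_1)^{1-1/\beta}\lessapprox\lambda^2s^{1/\beta}(s/\bar p)^{(\beta-1)/\beta^2}.$$
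The last expression is at most $\lambda^2$, because $\bar p\ge s^3$ and $\beta\ge2$.

Only $\phi_j$ remains. For $|J|=s$, there is a vector $\mathbf x\in\{0,\pm1\}^p$ with support $J$ such that

$$\sum_{j\in J}\Big|\int\phi_j\mu_i\,dt\Big|\le\sum_Wf_W\,\omega_{\mathbf x}(S_W).\tag{25}$$

We claim that, simultaneously for all such $\mathbf x$ and all sets $\mathcal W$ of $q$ windows,

$$\sum_{W\in\mathcal W}\omega_{\mathbf x}(S_W)\le C\sqrt{s(q+s)L}.\tag{26}$$

By splitting into five families, we may assume that the $S_W$ are disjoint. Fix $\mathbf x$, $\mathcal W$ and $\theta>0$. Let $N'$ be $\mathbf x^T\mathbf N$ restarted from zero at the left end of $S_W$, and put
$$E_W=\sup_{S_W}\big(N'-\theta\langle N'\rangle/2\big)+\sup_{S_W}\big(-N'-\theta\langle N'\rangle/2\big).$$
By the maximal inequality for exponential supermartingales, each supremum is conditionally dominated by an exponential variable with mean $1/\theta$. So $e^{\theta E_W/4}$ has conditional expectation at most $2$ given the past. Consequently $\sum_{\mathcal W}E_W\le4(q+y)/\theta$ with probability at least $1-e^{-y}$.

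On the other hand,
$$\sum_{\mathcal W}\omega_{\mathbf x}(S_W)\le\theta\,\mathbf x^T\boldsymbol\Gamma\mathbf x+\sum_{\mathcal W}E_W,\qquad\mathbf x^T\boldsymbol\Gamma\mathbf x\le C_1s.$$
Take $y=C(q+s)L$ and $\theta=\sqrt{(q+s)L/s}$. A union bound over at most $(2p)^sm^q$ choices proves (26).

By (26), the $s$ largest values of $\omega_{\mathbf x}(S_W)$ sum to $\lessapprox s$. For $q>s$, the $q$th largest is $\lessapprox\sqrt{s/q}$, so the squares of the remaining values sum to $\lessapprox s$. By (24), the right-hand side of (25) is $\lessapprox s\lambda+s^{1/2+1/(2\beta)}\lambda\le2s\lambda$.

Summing (23) and the other bounds over $j\in J$, and restoring the factor $G$, proves part (1). □

**7. Proof of Theorem 4.** We again divide the prices by $\sqrt G$. The noise is then $N(0,1/G)$, and the moment requirement becomes

$$E[\gamma_{ii}(t)^\beta+|\mu_i(t)|^{2\beta}]\le C\bar p/p\qquad\text{for all }i,t.\tag{27}$$

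7.1. *The least favorable models.* We use two layouts. Each has $k$ assets called followers, and we assume $k\lambda^2\le1$.

- The *row layout* has one leader, and $\lambda=\lambda_k$. Here $k\le\bar p$ and $k+1\le p$.
- The *block layout* has $k$ leaders, and $\lambda=\lambda_k^*$. Here $G=1$ and $2k\le p$.

Divide the assets into consecutive groups of size $k+1$ or $2k$, respectively, discarding any remainder. At time zero, choose one group uniformly at random. In the row layout, choose its leader uniformly as well. In the block layout, the leaders are the first half of the group. All assets outside the group are constant. These choices are revealed to the statistician.

Let $\mathbf u$ be the unit vector with equal positive entries indexed by the leaders. The leaders' prices are
$$\mathbf uF(t)+(\mathbf I-\mathbf u\mathbf u^T)\mathbf B'_t.$$
Here $\mathbf B'$ is a standard Brownian motion, and $F$ is an independent martingale whose quadratic variation on $[0,1]$ is one. The leaders' block of $\boldsymbol\Gamma$ is thus the identity. Put $\eta=\lambda/5$.

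LEMMA 6. *In either layout there are models indexed by $\boldsymbol\theta\in\{\pm1\}^k$ that satisfy (27) and have the following properties. The integrated co-volatility of follower $j$ with the leaders is $\eta\theta_j\mathbf u^T$. The followers' block is $\eta^2\boldsymbol\theta\boldsymbol\theta^T+a\mathbf I$ with $0\le a\le1$. For every estimator of $\boldsymbol\theta$, under some model at least $k/8$ signs are wrong with probability at least $1/8$.*

PROOF. Suppose that flipping one sign changes the law of the data by Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality and Assouad's argument, the expected number of wrong signs is then at least $k/4$ for some $\boldsymbol\theta$. That number is at most $k$, so the last assertion follows. We give two constructions, according to which term attains the maximum in (9).

*Case 1: the term with $\rho_1$.* In the row layout, take $1/T=\lceil\bar p^{1/(\beta-1)}\rceil$ and $A=k^{-1/\beta}/T$. In the block layout, take $A=\lceil p^{1/(\beta-1)}\rceil$ and $T=1/(kA)$. In both,
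$$1/k\le AT\le1,\qquad A^\beta T\le C\bar p/k,\qquad\lambda^4\le A/\bar n\le2\lambda^4.$$
Choose $S$ uniformly among the $1/T$ equal subintervals of $(0,1]$, and reveal it. Let $F$ and $F_1,\dots,F_k$ be independent Brownian motions that run only during $S$, with volatilities $1/T$ and $A$, respectively. Follower $j$ has price $\eta\theta_jF+F_j$.

The followers have volatility at most $2A$ on $S$, because $\eta^2\le AT$. A given asset is a follower with probability at most $Ck/p$, and a given time lies in $S$ with probability $T$. In the block layout, the leaders have volatility at most $A1_S+1$. In the row layout, a given asset is the leader with probability at most $2/p$, and $T^{1-\beta}\le C\bar p$. These facts give (27).

Reveal $F$ as well. Let $\tilde F$ be its linear interpolation on $q=\lceil T\sqrt{\bar nA}\rceil$ equal parts of $S$, with $\tilde F=F$ outside $S$. The data of follower $j$ are a function of two conditionally independent objects. One is the path $\eta\theta_j\tilde F+F_j$. The other is the sequence $\eta\theta_j(F-\tilde F)(\ell/n)+\varepsilon_j(\ell/n)$. By the Cameron–Martin formula, the divergence is at most
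$$2\eta^2E\Big[A^{-1}\int(\tilde F')^2dt+G\sum_\ell(F-\tilde F)^2(\ell/n)\Big]\le2\eta^2\Big(\frac q{AT}+\frac{\bar nT}q\Big).$$
Here we used $E(F-\tilde F)^2\le1/q$ and the fact that $S$ contains $nT$ observation times on average. Since $T\sqrt{\bar nA}\ge1/(\sqrt2k\lambda^2)\ge1/\sqrt2$, we have $q\le3T\sqrt{\bar nA}$. The divergence is therefore at most $8\eta^2\sqrt{\bar n/A}\le8/25$.

*Case 2: the term with $\rho_2$.* Now $\bar n\lambda^4=(\bar p/k)^{3/(2\beta)}\ge1$. Put $T=(\bar n\lambda)^{-2/3}\le1$. Then $nT\ge1/(G\lambda^2)\ge1$. Let $F$ be a standard Brownian motion started at time $-1$, and define
$$\Psi(t)=\int_{t-T}^t\varphi\Big(\frac{t-v}T\Big)dF(v),\qquad\varphi(x)=(1-x)(1-3x).$$
Follower $j$ has price $\eta\theta_j\Psi$. Since $\varphi(0)=1$ and $\varphi(1)=0$, the process $\Psi$ has martingale part $F$ and a centered Gaussian drift with variance at most $C/T$. As $\eta^2/T\le(\bar p/k)^{1/\beta}$, condition (27) holds.

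We have $|\varphi|\le1$ on $[0,1]$ and $\int_0^1\varphi=0$. Hence the covariances of $\Psi(t)$ with $F(v)$ and with $\Psi(v)$ are at most $T$ in modulus, and both vanish when $|t-v|\ge T$.

Fix $j$, and consider the observations of all the other assets. Their law does not involve $\theta_j$, and their covariance matrix dominates $\mathbf I/G$. Their vector of covariances with $\Psi(t)$ has squared norm at most
$$(1+k\eta^2)T^2(2nT+1)\le6nT^3.$$
So the conditional mean $\hat\Psi(t)$ of $\Psi(t)$ given these observations satisfies $E\hat\Psi(t)^2\le6\bar nT^3$.

Conditionally on them, the data of follower $j$ are Gaussian with mean $\eta\theta_j\hat\Psi(\ell/n)$. Their covariance matrix does not depend on $\theta_j$ and dominates $\mathbf I/G$. The divergence is thus at most
$$2\eta^2G\sum_\ell E\hat\Psi(\ell/n)^2\le12\eta^2\bar n^2T^3=12/25.\qquad□$$

7.2. *Completion of the proof.* In the row layout, every row of the unnormalized matrix satisfies $\sum_j|\Gamma_{ij}|^\delta\le CG^\delta(1+k\lambda^\delta)$, and $G^\delta\le\pi(p)$. Estimate $\theta_j$ by the sign of the corresponding entry in the leader's row of $\check{\boldsymbol\Gamma}$. Each wrong sign costs at least $G\eta$ in that entry.

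Taking $k=1$ proves part (1). For part (2), take $k=\lfloor s_*\rfloor$. Then $k\lambda^\delta\le1$ and $k\le\bar p^{1/3}$, as in Section 5. So (7) holds, and with probability at least $1/8$ the error in the leader's row is at least $G\eta k/8\ge c_*r_{\rm sp}$.

For part (3), use the block layout with $k=\lfloor b_*\rfloor\wedge\lfloor p/2\rfloor$. Then $\sqrt k\,\lambda\le k^{-\alpha}$. The off-diagonal entries are at most $(\lambda/\sqrt k)\vee\lambda^2\le k^{-\alpha-1}$, and they vanish for $|i-j|\ge2k$. Thus (6) holds with a constant $M$.

Extend $\mathbf u$ by zeros, and estimate $\theta_j$ by the sign of $(\check{\boldsymbol\Gamma}\mathbf u)_j$. Since $(\boldsymbol\Gamma\mathbf u)_j=\eta\theta_j$, Lemma 6 gives, with probability at least $1/8$,
$$\|\check{\boldsymbol\Gamma}-\boldsymbol\Gamma\|_2\ge|(\check{\boldsymbol\Gamma}-\boldsymbol\Gamma)\mathbf u|\ge\eta\sqrt{k/8}\ge c_*r_{\rm de}.\qquad□$$
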